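# A short proof that a local graph property need not be testable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler, Köhler and Peng proved that some GSF-local property of bounded-degree graphs is not testable, and hence that not all GSF-local properties are non-propagating. Their proof rests on a local characterisation of a family of zig-zag expanders. We give a short elementary proof that uses neither expansion nor logic. It works for maximum degree 3 and gives an $\Omega(\log n)$ query lower bound. The only outside fact it uses is Hoeffding's inequality.

## 1. Introduction

### Definitions

Graphs are finite, simple and undirected. Fix a degree bound $d$. An $n$-vertex graph is *$\varepsilon$-close* to a property $\mathcal P$ if inserting or deleting at most $\varepsilon dn$ edges turns it into a member of $\mathcal P$. Otherwise it is *$\varepsilon$-far*.

An *$\varepsilon$-tester* [9] is a randomised algorithm that knows $n$ and adaptively asks queries of the form "what is the $i$-th neighbour of $v$?". It must accept members of $\mathcal P$, and reject $\varepsilon$-far graphs, each with probability at least $2/3$. The property is *testable* if for every $\varepsilon>0$ this can be done with a number of queries independent of $n$.

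The following notions are due to Goldreich and Ron [10]. A *marked graph* is a graph $F$ in which each vertex is marked *full*, *semifull* or *partial*. An *embedding* of $F$ in $G$ is an injection $f:V(F)\to V(G)$ that maps edges to edges and satisfies

- $N_G(f(v))=f(N_F(v))$ for every full $v$;
- $N_G(f(v))\cap f(V(F))=f(N_F(v))$ for every semifull $v$.

A graph is *$\mathcal F$-free* if no member of $\mathcal F$ embeds in it. A property $\mathcal P$ is *GSF-local* if there are sets $\mathcal F_n$ of marked graphs, all of size at most some constant, such that the $n$-vertex members of $\mathcal P$ are exactly the $\mathcal F_n$-free graphs on $n$ vertices.

A set $B\subseteq V(G)$ *covers* $\mathcal F_n$ in $G$ if it meets the image of every embedding of a member of $\mathcal F_n$. A GSF-local property $\mathcal P$ is *non-propagating* if there are a defining sequence $(\mathcal F_n)$ and a non-decreasing function $\tau$, with $\tau(\beta)\to0$ as $\beta\to0$, for which the following holds. If $\mathcal P$ has an $n$-vertex member and $B$ covers $\mathcal F_n$ in an $n$-vertex graph $G$, then $G$ is $\tau(|B|/n)$-close to $\mathcal P$.

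### Previous work

Goldreich and Ron [10] showed that a property has a constant-query proximity-oblivious tester exactly when it is GSF-local and non-propagating. They asked whether every GSF-local property is non-propagating.

Adler, Köhler and Peng [1], building on [2], answered this by constructing a GSF-local property that is not testable. Their journal version [3] achieves degree 3 and shows that degree 2 does not suffice. Their proof has four stages:

1. Describe the iterated zig-zag construction by a first-order sentence, and determine its models.
2. Prove that these models are expanders.
3. Deduce non-testability from canonical testers and Alon's theorem on approximating neighbourhood statistics by small graphs.
4. Convert the sentence into forbidden marked graphs, using neighbourhood profiles and a gadget reduction.

Goldreich gave an exposition of the zig-zag proof [7]. He also proved an explicit lower bound for the same property, which is triple-logarithmic in the standard model used here [8]. In the related setting of equations between permutations, Becker, Lubotzky and Mosheiff [5] obtained non-testable systems from expansion and results in group theory.

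### What is new

We give a different property with a direct proof.

**Theorem.** *There is a finite set $\mathcal F$ of connected marked graphs such that the class $\mathcal P$ of $\mathcal F$-free graphs contains only graphs of maximum degree at most $3$, and the following hold for every degree bound $d\ge3$, with $\varepsilon=10^{-5}/d$.*

*(a) For all sufficiently large $n$, every $\varepsilon$-tester for $\mathcal P$ on $n$-vertex graphs makes more than $\frac15\log_2 n$ queries. In particular, $\mathcal P$ is GSF-local and not testable.*

*(b) $\mathcal P$ is not non-propagating.*

This contains the main theorem of [1] and its degree-3 form in [3], and it improves the lower bound of [8]. Unlike [1–3], we do not construct locally characterised expanders. The theorem does not need them.

**The idea.** Members of $\mathcal P$ encode solvable systems of equations $z(u)+z(v)=b$ over $\mathbb F_2$. Local rules can check solvability if a solution is written into the graph, but then a tester could read the solution too. So we put one copy of the system at each node of a binary tree, and write the solution only at the root. Local rules force each equation to be copied upwards until it reaches a root. A negligible part of the graph thus certifies all of it. A tester almost never sees that part, and without it cannot tell a solvable system from a random one. We never have to determine all members of $\mathcal P$.

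**Credits.** Comparing random with consistent parities comes from the bipartiteness lower bound of Goldreich and Ron [9]. The construction in [2] also uses a tree whose consecutive levels are locally related. Binary trees with horizontal edges are a known locally checkable structure in distributed computing [4], and rule (R1) below is a form of the Baumslag–Solitar relation. The construction of a graph of large girth is the standard greedy one, in the spirit of Erdős and Sachs [6].

## 2. The property

### Four rules

A *system* consists of a finite set $U$, two maps $p,s:U\to U$ (*parent* and *successor*), a labelling $\ell:U\to\mathbb F_2$, and a set of *equations* $(u,v,b)\in U\times U\times\mathbb F_2$. A *root* is a fixed point of $p$. The system is *legal* if the following hold at every $u\in U$.

- **(R1)** $s(p(u))=p(s^2(u))$.
- **(R2)** If $u$ is not a root, then $p$ is not injective on the set $\{u,s(u),s^2(u)\}$.
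- **(R3)** If $(u,v,b)$ is an equation, then so is $(p(u),p(v),b)$.
- **(R4)** If $(u,v,b)$ is an equation and $u,v$ are roots, then $\ell(u)+\ell(v)=b$.

**Lemma 1.** *In a legal system there is a map $z:U\to\mathbb F_2$ with $z(u)+z(v)=b$ for every equation $(u,v,b)$.*

*Proof.* Let $O(u)=\{s^i(u):i\ge0\}$. By (R1) and induction, $s^i(p(u))=p(s^{2i}(u))$, so $O(p(u))\subseteq p(O(u))$. If $u$ is not a root, (R2) now gives $|O(p(u))|<|O(u)|$. Hence $p^{|U|}(u)$ is a root for every $u$. By (R3) and (R4), the map $z(u)=\ell(p^{|U|}(u))$ satisfies every equation. ∎

### Reading a system from a graph

Let $G$ be any graph and let $c\in\{0,1,2,3\}$. A *$c$-arrow from $u$ to $v$* is a simple path $u=w_0,w_1,\dots,w_{100}=v$ in $G$ such that $u$ and $v$ have degree 1 in $G$, and $w_{20+c}w_{22+c}$ is an edge of $G$. Define a system $S(G)$ on the set $V(G)$ as follows.

- For $b\in\{0,1\}$, the triple $(u,v,b)$ is an equation if there is a $b$-arrow from $u$ to $v$.
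- If there is exactly one $v$ with a 2-arrow from $u$ to $v$, then $p(u)=v$. Otherwise $p(u)=u$.
- The map $s$ is defined in the same way from 3-arrows.
- $\ell(u)=1$ exactly when some neighbour of $u$ lies in a triangle.

**Let $\mathcal P$ be the class of graphs $G$ of maximum degree at most 3 for which $S(G)$ is legal.**

**Lemma 2.** *$\mathcal P$ is the class of $\mathcal F$-free graphs for a finite set $\mathcal F$ of connected marked graphs.*

*Proof.* The values $p(u),s(u),\ell(u)$ and the equations $(u,\cdot,\cdot)$ are determined by the induced ball of radius 101 around $u$. The rules at $u$ use these data only at vertices within distance 200 of $u$. So whether the rules hold at $u$ depends only on the ball of radius 301 around $u$.

Up to isomorphism, there are finitely many such centred balls of maximum degree at most 3. Put into $\mathcal F$ each one whose centre violates a rule. Mark its vertices at distance 301 from the centre semifull, and all others full. An embedding of this marked ball in $G$ is precisely an isomorphism onto the ball of radius 301 around the image of its centre. Finally, add the star $K_{1,4}$ with all vertices partial, which enforces the degree bound. ∎

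## 3. The hard instances

From now on $n$ is sufficiently large and $q=\lfloor\frac15\log_2n\rfloor$.

### The tree

Let $T=\{(i,j):0\le i\le 2q,\ j\in\mathbb Z/2^i\mathbb Z\}$ and $o=(0,0)$. Put $p(o)=s(o)=o$, and for $i\ge1$ put
$$p(i,j)=(i-1,\lfloor j/2\rfloor),\qquad s(i,j)=(i,j+1).$$
This is a complete binary tree with a cycle through each level, and its only root is $o$. Rule (R1) holds because $\lfloor (j+2)/2\rfloor=\lfloor j/2\rfloor+1$. Rule (R2) holds because $j,j+1,j+2$ include a pair of the form $2a,2a+1$.

Set $m=\lfloor n/(505|T|)\rfloor$. Since $4^q\le|T|<2\cdot4^q$ and $n\ge32^q$, for large $n$ we have
$$m\ge5^{q+1}\qquad\text{and}\qquad n/1000\le m|T|\le n/505 .$$

### The equations

Let $H$ be a graph on $m$ vertices that is edge-maximal subject to having maximum degree at most 5 and no cycle of length at most $q$. Any two vertices of degree less than 5 are at distance less than $q$, since otherwise we could join them. So there are at most $5^q\le m/5$ such vertices, and the edge set $E$ of $H$ has size at least $2m$. Orient the edges arbitrarily.

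For $y\in\mathbb F_2^{V(H)}$, define $\delta y\in\mathbb F_2^E$ by $\delta y(gh)=y(g)+y(h)$. Call $x\in\mathbb F_2^E$ *frustrated* if it differs from every $\delta y$ in more than $m/10$ coordinates.

**Lemma 3.** *(i) If $y$ is uniformly random, then $\delta y$ restricted to any set of at most $q$ edges is uniformly random.*

*(ii) A uniformly random $x$ is frustrated with probability $1-o(1)$.*

*Proof.* (i) A set $Q$ of at most $q$ edges is a forest. On a forest we can achieve any prescribed values of $\delta y$ by choosing $y$ outwards from one vertex of each component. So the linear map $y\mapsto\delta y|_Q$ is onto, and its value is uniform.

(ii) Fix $y$. The number of coordinates in which $x$ and $\delta y$ differ is binomial with parameters $|E|$ and $1/2$. By Hoeffding's inequality, it is at most $m/10\le|E|/20$ with probability at most $e^{-2(0.45)^2|E|}\le e^{-0.81m}$. A union bound over $y$ gives $2^me^{-0.81m}=o(1)$. ∎

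For $x\in\mathbb F_2^E$ and $y\in\mathbb F_2^{V(H)}$, define a system $\Sigma(x,y)$ on $U=V(H)\times T$ as follows.

- The maps $p$ and $s$ act on the second coordinate.
- For each $t\in T$ and each oriented edge $gh\in E$, there is an equation $\big((g,t),(h,t),x(gh)\big)$.
- The root $(h,o)$ has label $y(h)$, and all other labels are 0.

Rules (R1)–(R3) hold for all $x$ and $y$, and (R4) holds when $x=\delta y$. Thus $\Sigma(\delta y,y)$ is legal.

### The graphs

View $\Sigma(x,y)$ as a set of coloured arcs on $U$. Each equation $(u,v,b)$ is an arc of colour $b$ from $u$ to $v$. Each non-root $u$ has an arc of colour 2 to $p(u)$ and an arc of colour 3 to $s(u)$. There are no loops. Every element meets at least one and at most $5+3+2=10$ arcs, so there are at most $5|U|$ arcs.

Build a graph $G(x,y)$ in three steps, making all choices independently of $x$ and $y$.

1. For each $v\in U$ that meets $k$ arcs, create a path $v,v_1,\dots,v_{3+k}$, the *tail* of $v$. Assign its *ports* $v_4,\dots,v_{3+k}$ bijectively to these arcs. If $\ell(v)=1$, add the chord $v_1v_3$.
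2. For each arc from $u$ to $v$, with colour $c$ and ports $u_i$ and $v_j$, join $u_i$ to $v_j$ by a new path of length $100-i-j$, called a *link*. Together with the initial parts of the two tails, it forms a path $u=w_0,\dots,w_{100}=v$, the *wire* of the arc. Add the chord $w_{20+c}w_{22+c}$. Since $i,j\le13$, both ends of this chord are interior vertices of the link.
3. Every vertex so far lies on a wire, so there are at most $101\cdot5|U|\le n$ vertices. Add isolated vertices to make exactly $n$.

These graphs have maximum degree at most 3, share one vertex set, and differ only in their chords.

**Lemma 4.** *(i) $G(\delta y,y)\in\mathcal P$ for every $y$.*

*(ii) If $x$ is frustrated, then $G(x,0)$ is $\varepsilon$-far from $\mathcal P$.*

*(iii) There is a fixed nonempty set $B$ of at most $4^{-q}n$ vertices such that, for each vertex $w\notin B$, the neighbourhood of $w$ in $G(x,y)$ does not depend on $y$ and depends on at most one coordinate of $x$.*

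*Proof.* (i) The vertices of degree 1 in $G(x,y)$ are exactly the elements of $U$. Crossing a link takes at least 73 edges, so a simple path of length 100 between two elements crosses exactly one link. Chords only shorten such a path, so it is the wire of that link, read in one of the two directions.

Read forwards, a wire of colour $c$ has a chord starting at position $20+c$. Read backwards, that chord starts at position $78-c$. Any other chord starts at position 1 or 97. Hence the $c$-arrows are exactly the wires of colour $c$, read forwards. Also, the only neighbour $v_1$ of an element $v$ lies in a triangle exactly when $\ell(v)=1$.

So $S(G(x,y))$ consists of $\Sigma(x,y)$ and some extra elements, which are fixed by $p$ and $s$ and occur in no equation. The extra elements satisfy all four rules. Therefore $S(G(\delta y,y))$ is legal.

(ii) Suppose that changing $k$ edges turns $G(x,0)$ into $G'\in\mathcal P$. By Lemma 1, some $z$ satisfies all equations of $S(G')$. For each $t\in T$, apply the definition of frustration to the vector $h\mapsto z(h,t)$. In total, $z$ violates more than $m|T|/10$ equations of $\Sigma(x,0)$.

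The wire of each violated equation contains an endpoint of a changed edge. Otherwise it would still be an arrow of the same colour in $G'$, and $z$ would satisfy the equation. Each vertex lies on the wires of at most 5 equations, so $10k>m|T|/10$. Hence $k>10^{-5}n=\varepsilon dn$.

(iii) Let $B$ consist of $v_1$ and $v_3$ for all roots $v\in U$. Then $|B|=2m\le n/|T|\le4^{-q}n$. Only chords with both ends in $B$ depend on $y$. A coordinate $x(gh)$ affects only chords in the interiors of the links of its own equations, and distinct links have disjoint interiors. ∎

## 4. Proof of the theorem

Lemma 2 supplies the set $\mathcal F$. It remains to prove (a) and (b).

### Part (a)

Suppose an $\varepsilon$-tester makes at most $q$ queries. Give it $G(x,y)$, with the vertices named by a uniformly random bijection to $\{1,\dots,n\}$ and the adjacency lists sorted by name. We may let each query return the names of all neighbours of the queried vertex. Let $\alpha(x,y)$ be the probability of acceptance.

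**Step 1: the tester does not see $y$.** We claim that for all $x$ and $y$,
$$|\alpha(x,y)-\alpha(x,0)|\le 2q(3/4)^q=o(1).\tag{1}$$
Run the tester on $G(x,y)$ and on $G(x,0)$, with the same coins and the same names. By Lemma 4(iii), the two runs agree unless the run on $G(x,0)$ queries a vertex of $B$. We bound the probability of this event.

Call a query *fresh* if the queried name has not occurred in an earlier query or answer. Every queried vertex is at distance less than $q$ from a freshly queried vertex. So the tester can query a vertex of $B$ only if some fresh query lands at distance less than $q$ from $B$. There are at most $3^q|B|\le(3/4)^qn$ such vertices.

Condition on the coins and on which vertices bear the names seen so far. A fresh query then lands uniformly on one of the remaining vertices, of which there are at least $n-4q\ge n/2$. A union bound over the queries gives (1).

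**Step 2: without $y$, consistent parities look random.** We claim that for uniformly random $x$ and $y$,
$$\mathbb E_y\,\alpha(\delta y,0)=\mathbb E_x\,\alpha(x,0).\tag{2}$$
Fix the coins and the names. By Lemma 4(iii), the run on $G(x,0)$ is a decision tree that reads at most $q$ coordinates of $x$. Each leaf is reached exactly when certain coordinates, at most $q$ of them, take prescribed values. By Lemma 3(i), this has the same probability for $\delta y$ as for a uniform $x$. This proves (2).

**Conclusion.** Apply in turn Lemma 4(i), then (1), then (2), and finally Lemmas 3(ii) and 4(ii):
$$\frac23\ \le\ \mathbb E_y\,\alpha(\delta y,y)\ \le\ \mathbb E_y\,\alpha(\delta y,0)+o(1)\ =\ \mathbb E_x\,\alpha(x,0)+o(1)\ \le\ \frac13+o(1).$$
This is a contradiction for large $n$. ∎

### Part (b)

This follows from (a) and the characterisation in [10], but it also has a short direct proof. Let $(\mathcal F_n)$ be any sequence defining $\mathcal P$. Take $n$ so large that every member of $\mathcal F_n$ has at most $q$ vertices, and fix a frustrated $x$.

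We show that $B$ covers $\mathcal F_n$ in $G(x,0)$. Suppose that an embedding $f$ of some $F\in\mathcal F_n$ avoids $B$. By Lemma 4(iii), the neighbourhoods of the vertices in its image are determined by at most $q$ coordinates of $x$. By Lemma 3(i), some $\delta y$ agrees with $x$ on these coordinates. The image vertices then have the same neighbourhoods in $G(\delta y,y)$, so $f$ also embeds $F$ in $G(\delta y,y)$. This contradicts Lemma 4(i).

Thus, for all large $n$, a set of at most $4^{-q}n$ vertices covers $\mathcal F_n$ in a graph that is $\varepsilon$-far from $\mathcal P$, while $\mathcal P$ has $n$-vertex members. Non-propagation would require $\tau(4^{-q})>\varepsilon$ for all large $q$, which contradicts $\tau(\beta)\to0$. ∎
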